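\documentclass[a4paper, 11pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathds{1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Multi-tiles, their complements, and Riesz bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Riesz bases, Multi-tiling, Fourier series}

\begin{abstract}
A theorem of Grepstad and Lev, in the form given to it by Kolountzakis, provides a Riesz basis of exponentials for every bounded, measurable set which multi-tiles $\R^d$ with a lattice. We give a short proof which involves no matrices or determinants. It rests on one polynomial identity, applied first to the set and then to its complement in a box.
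\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
For $\lambda \in \R^d$ put $e_\lambda(x) = e^{2\pi i \langle \lambda, x\rangle}$, and for a countable set $\Lambda \subset \R^d$ put $E(\Lambda) = \{e_\lambda : \lambda \in \Lambda\}$. Given a bounded, measurable set $S \subset \R^d$, one would like to choose $\Lambda$ so that $E(\Lambda)$ does for $S$ what the trigonometric system does for the unit cube.

Whether this can be done is related to the way in which translates of $S$ cover the space. Let $L$ be a lattice of full rank in $\R^d$. One says that $S$ \emph{$k$-tiles} with $L$ if
\[
\#\big(S \cap (x+L)\big) = k \quad \text{for almost every } x \in \R^d.
\]
In the case $k=1$, Fuglede \cite{fuglede} showed that the frequencies of the dual lattice give an orthogonal basis in $L^2(S)$.

\subsection{}
When $k \geq 2$ an orthogonal basis of exponentials need not exist, and one asks instead for a \emph{Riesz basis}, that is, the image of an orthonormal basis under an isomorphism of Hilbert spaces. By passing to the adjoint operator, $E(\Lambda)$ is a Riesz basis in $L^2(S)$ exactly when $f \mapsto \{\langle f, e_\lambda\rangle\}$ is an isomorphism of $L^2(S)$ onto $\ell^2(\Lambda)$.

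Such bases exist for finite unions of intervals, and of axis-parallel boxes \cite{kn1, kn2}. They do not exist for all sets: the first counterexample is due to Kozma, Nitzan and Olevskii \cite{kno}, and recent preprints \cite{ortega, wan} show that the disk is another one. For multi-tiles the answer is positive.

\begin{theorem}[Grepstad and Lev \cite{gl}, Kolountzakis \cite{kol}]
\label{thm:main}
If a bounded, measurable set $S \subset \R^d$ $k$-tiles with a lattice for some $k \geq 1$, then $L^2(S)$ has a Riesz basis of exponentials.
\end{theorem}

Grepstad and Lev proved this for sets whose boundary has measure zero, using quasicrystals, equidistribution and a theorem of Avdonin. Kolountzakis removed the condition on the boundary, and gave an elementary proof in which the frequencies form $k$ translates of the dual lattice (see \cite{bk, ls, marzo} for earlier results on unions of intervals and cubes). He splits $S$ into $k$ measurable fundamental domains, attaches a $k \times k$ linear system to almost every point, and proves that the determinants do not vanish for a generic choice of the translates. He then bounds the inverse matrices uniformly, and integrates the resulting inequalities.

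Cabrelli and Carbajal \cite{cc} take the translates in an arithmetic progression with a rational step, so that the determinants are of Vandermonde type; in dimension one, compare \cite[Lemma 2]{kn1}. Kolountzakis's argument with this choice is the simplest earlier proof known to us. The extensions in \cite{aac, aac2, chm} also go through the uniform invertibility of a family of $k \times k$ matrices.

\subsection{}
The purpose of this note is to prove Theorem \ref{thm:main} without these steps. The set is not decomposed, no linear system is solved, and no quantity has to be shown to be non-zero or bounded from below.

We enclose $S$ in a box on which every Fourier series is a polynomial in a single exponential $w$, with periodic coefficients. On a $k$-tile, $w$ satisfies an obvious monic equation of degree $k$, so the powers $w^k, w^{k+1}, \dots$ are not needed there. This gives the existence of an expansion. The rest of the box is again a multi-tile, and existence there gives uniqueness on $S$.

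The frequencies are of the kind used in \cite{cc}, and expansions with periodic coefficients appear in \cite{kol}. Lowering the degree by a monic equation is the standard device for integral elements in algebra; a different use of division in sampling theory can be found in \cite{bfw}. The passage to the complement is an instance of a known duality between frames and Riesz sequences (\cite[Proposition 2.1]{mm}, \cite[Proposition 5.4]{bcms}), which Kozma and Nitzan \cite{kn2} applied to the construction of exponential bases. What seems to be new is that these two simple devices together prove the theorem. We use no result from the papers just cited, only Fourier series, the Chinese remainder theorem and the bounded inverse theorem.

\section{Proof}

\subsection{}
An affine change of variables preserves the existence of a Riesz basis of exponentials. So we may suppose that the lattice is $\Z^d$, and that $S$ lies in a box
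\[
Q = [0,p_1) \times \dots \times [0,p_d),
\]
where $p_1, \dots, p_d$ are distinct primes. Put
\[
N = p_1 \cdots p_d, \qquad \alpha = (1/p_1, \dots, 1/p_d), \qquad w = e_\alpha .
\]
The box $N$-tiles with $\Z^d$, so $k \leq N$. We will show that $E(\Lambda_k)$ is a Riesz basis in $L^2(S)$, where
\begin{equation}
\label{eq:freq}
\Lambda_n = \bigcup_{0 \leq j < n} (\Z^d + j\alpha).
\end{equation}

By the Chinese remainder theorem, the cosets $\Z^d + j\alpha$, $0 \leq j < N$, form a partition of $p_1^{-1}\Z \times \dots \times p_d^{-1}\Z$. Thus $E(\Lambda_N)$ is the usual orthogonal Fourier basis of $L^2(Q)$. For $0 \leq n \leq N$, the closed span of $E(\Lambda_n)$ in $L^2(Q)$ is
\[
V_n = \Big\{ \sum_{0 \leq j < n} h_j w^j \; : \; h_j \in L^2(\T^d) \Big\},
\]
where functions on $\T^d = \R^d/\Z^d$ are regarded as periodic functions on $\R^d$. We have
\begin{equation}
\label{eq:orth}
V_N = L^2(Q), \qquad V_k \perp w^k V_{N-k},
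\end{equation}
since $V_k$ is spanned by the first $k$ cosets, and $w^k V_{N-k}$ by the remaining ones.

\subsection{}
The tiling hypothesis is used through the following lemma.

\begin{lemma}
\label{lem:reduce}
Let $A \subset Q$ be a measurable set which $n$-tiles with $\Z^d$, $0 \leq n \leq N$. Then every function in $L^2(Q)$ agrees a.e.\ on $A$ with an element of $V_n$.
\end{lemma}

\begin{proof}
If $n=0$ then $A$ has measure zero, so let $n \geq 1$. For almost every $x$ the set $A \cap (x+\Z^d)$ has $n$ points, and we may define $b_0(x), \dots, b_{n-1}(x)$ by
\[
\prod_{y \in A \cap (x+\Z^d)} \big(z - w(y)\big) = z^n - \sum_{0 \leq j < n} b_j(x) z^j .
\]
The functions $b_j$ are periodic by their definition, and bounded since $|w|=1$. They are measurable, as the left-hand side is $\prod_{m \in \Z^d} (z - w(x+m))^{\1_A(x+m)}$.

If $x \in A$ and $z = w(x)$, then the factor with $y=x$ is zero. Hence
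\begin{equation}
\label{eq:monic}
w^n = \sum_{0 \leq j < n} b_j w^j \quad \text{a.e.\ on } A.
\end{equation}
Let $n \leq r < N$ and $h \in L^2(\T^d)$. Multiplying \eqref{eq:monic} by $h w^{r-n}$, we see that $h w^r$ agrees a.e.\ on $A$ with an element of $V_r$. So $V_{r+1}$ and $V_r$ have the same restrictions to $A$. Descending from $V_N = L^2(Q)$ to $V_n$ proves the lemma.
\end{proof}

\subsection{}
Let $R : V_k \to L^2(S)$ be the operator of restriction to $S$. It is bounded, and by Lemma \ref{lem:reduce} with $A=S$ it is onto.

Suppose that $F \in V_k$ vanishes a.e.\ on $S$. The set $Q \setminus S$ $(N-k)$-tiles with $\Z^d$, so Lemma \ref{lem:reduce}, applied to the function $w^{-k}F$, gives $G \in V_{N-k}$ such that $F = w^k G$ a.e.\ on $Q \setminus S$. Since $F$ vanishes on the rest of $Q$, we get from \eqref{eq:orth} that
\[
\int_Q |F|^2 = \int_Q F \, \overline{w^k G} = 0 .
\]
So $R$ is also one-to-one, and by the bounded inverse theorem it is an isomorphism. The system $E(\Lambda_k)$ in $L^2(S)$ is the image under $N^{1/2}R$ of the orthonormal basis $\{N^{-1/2} e_\lambda : \lambda \in \Lambda_k\}$ of $V_k$. It is therefore a Riesz basis, and Theorem \ref{thm:main} is proved. \qed

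\section{Remarks}

1.\ The basis above depends on the lattice, on $k$ and on the box. It was noted in \cite{gl, kol} that a basis can be chosen which depends on the lattice and $k$ alone. This refinement also follows from \eqref{eq:monic}, which is valid for $w=e_\alpha$ with any $\alpha \in \R^d$.

Fix $\alpha$ such that $\langle \alpha, m \rangle \notin \Z$ for all non-zero $m \in \Z^d$, and let $S$ be any bounded, measurable set which $k$-tiles with $\Z^d$. To see that \eqref{eq:freq} with $n=k$ again gives a Riesz basis in $L^2(S)$, it suffices to show that the bounded operator
\[
L^2(\T^d)^k \to L^2(S), \qquad (h_0, \dots, h_{k-1}) \mapsto \sum_{0 \leq j < k} h_j w^j,
\]
is bijective. Let $u$ be the function equal to $w(m)$ on the cube $m + [0,1)^d$, for each $m \in \Z^d$. Then $u/w$ is bounded and periodic. The values $w(m)$ are distinct and $S$ meets only finitely many cubes, so the indicator function of each cube agrees on $S$ with a polynomial in $u$. Within one cube, any $f \in L^2(S)$ agrees with an element of $L^2(\T^d)$. Hence $f$ is a polynomial in $w$ with coefficients in $L^2(\T^d)$, and \eqref{eq:monic} brings its degree below $k$. Thus the operator is onto. For injectivity we return here to the Vandermonde argument: if $\sum h_j w^j = 0$ a.e.\ on $S$, then for almost every $x$ the polynomial $\sum h_j(x) z^j$ has degree less than $k$ and vanishes at the $k$ distinct points $w(y)$, $y \in S \cap (x+\Z^d)$, so it is zero.

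2.\ In Section 2 the boundedness of $S$ served only to provide the box. For bases of the present type it cannot simply be omitted: there is an unbounded set which $2$-tiles $\R$ with $\Z$, and for which no union of two translates of $\Z$ gives a Riesz basis \cite{aac}.

\begin{thebibliography}{99}

\bibitem{aac}
E.~Agora, J.~Antezana, C.~Cabrelli, \emph{Multi-tiling sets, Riesz bases, and sampling near the critical density in LCA groups}, Adv. Math. \textbf{285} (2015), 454--477.

\bibitem{aac2}
E.~Agora, J.~Antezana, D.~Carbajal, \emph{Variations on two Cabrelli's works}, preprint (2026), arXiv:2601.05422.

\bibitem{bfw}
H.~Behmard, A.~Faridani, D.~Walnut, \emph{Construction of sampling theorems for unions of shifted lattices}, Sampl. Theory Signal Image Process. \textbf{5} (2006), 297--319.

\bibitem{bk}
L.~Bezuglaya, V.~Katsnelson, \emph{The sampling theorem for functions with limited multi-band spectrum I}, Z. Anal. Anwend. \textbf{12} (1993), 511--534.

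\bibitem{bcms}
M.~Bownik, P.~G.~Casazza, A.~W.~Marcus, D.~Speegle, \emph{Improved bounds in Weaver and Feichtinger conjectures}, J. Reine Angew. Math. \textbf{749} (2019), 267--293.

\bibitem{cc}
C.~Cabrelli, D.~Carbajal, \emph{Riesz bases of exponentials on unbounded multi-tiles}, Proc. Amer. Math. Soc. \textbf{146} (2018), 1991--2004.

\bibitem{chm}
C.~Cabrelli, K.~E.~Hare, U.~Molter, \emph{Riesz bases of exponentials and the Bohr topology}, Proc. Amer. Math. Soc. \textbf{149} (2021), 2121--2131.

\bibitem{fuglede}
B.~Fuglede, \emph{Commuting self-adjoint partial differential operators and a group theoretic problem}, J. Funct. Anal. \textbf{16} (1974), 101--121.

\bibitem{gl}
S.~Grepstad, N.~Lev, \emph{Multi-tiling and Riesz bases}, Adv. Math. \textbf{252} (2014), 1--6.

\bibitem{kol}
M.~N.~Kolountzakis, \emph{Multiple lattice tiles and Riesz bases of exponentials}, Proc. Amer. Math. Soc. \textbf{143} (2015), 741--747.

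\bibitem{kn1}
G.~Kozma, S.~Nitzan, \emph{Combining Riesz bases}, Invent. Math. \textbf{199} (2015), 267--285.

\bibitem{kn2}
G.~Kozma, S.~Nitzan, \emph{Combining Riesz bases in $\R^d$}, Rev. Mat. Iberoam. \textbf{32} (2016), 1393--1406.

\bibitem{kno}
G.~Kozma, S.~Nitzan, A.~Olevskii, \emph{A set with no Riesz basis of exponentials}, Rev. Mat. Iberoam. \textbf{39} (2023), 2007--2016.

\bibitem{ls}
Yu.~Lyubarskii, K.~Seip, \emph{Sampling and interpolating sequences for multiband-limited functions and exponential bases on disconnected sets}, J. Fourier Anal. Appl. \textbf{3} (1997), 597--615.

\bibitem{marzo}
J.~Marzo, \emph{Riesz basis of exponentials for a union of cubes in $\R^d$}, preprint (2006), arXiv:math/0601288.

\bibitem{mm}
B.~Matei, Y.~Meyer, \emph{A variant of compressed sensing}, Rev. Mat. Iberoam. \textbf{25} (2009), 669--692.

\bibitem{ortega}
J.~Ortega-Cerd\`a, \emph{There are no Riesz bases of exponentials in balls and triangles}, preprint (2026), arXiv:2609.18426.

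\bibitem{wan}
Z.~Wan, \emph{Sets with no Riesz bases of exponentials}, preprint (2026), arXiv:2609.16674.

\end{thebibliography}

\end{document}
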